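\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{exam}[lemma]{Example}

\newcommand{\gota}{\mathfrak{a}}
\newcommand{\gotb}{\mathfrak{b}}
\newcommand{\gotc}{\mathfrak{c}}
\newcommand{\gote}{\mathfrak{e}}
\newcommand{\gotq}{\mathfrak{q}}
\newcommand{\Ni}{\mathbb{N}}
\newcommand{\Ri}{\mathbb{R}}
\newcommand{\Ci}{\mathbb{C}}
\newcommand{\Si}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RRe}{\mathop{\rm Re}}
\newcommand{\Ric}{\mathop{\rm Ric}}

\begin{document}

\begin{center}
{\large\bf Friedlander type estimates on spheres \\ and for magnetic Laplacians}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small
{\sc Abstract}.
Let $M$ be a sphere or, more generally, a compact normal homogeneous space, with Laplace
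eigenvalues $\lambda_1^M \leq \lambda_2^M \leq \ldots$.
We show that the Neumann and Dirichlet eigenvalues of every non-empty open set $\Omega \subset M$ satisfy
\[
\lambda_{n+1}^N \leq \max(\lambda_n^D, \lambda_{n+1}^M)
\]
for all $n \in \Ni$.
In particular, Friedlander's inequality $\lambda_{n+1}^N \leq \lambda_n^D$ holds on every
open subset of a hemisphere.
The same argument gives $\lambda_{n+1}^N < \lambda_n^D$ for the Laplacian with a constant
magnetic field on every bounded open subset of the plane.
\end{quote}

{\let\thefootnote\relax\footnotetext{
{\em Mathematics Subject Classification}. 35P15, 58J50, 47A75.
{\em Keywords}. Eigenvalues, Dirichlet-to-Neumann graph, hemisphere, magnetic Laplacian.}}

\section{Introduction} \label{S1}

On a bounded domain $\Omega \subset \Ri^d$ the Neumann and Dirichlet eigenvalues of the
Laplacian obey
\begin{equation}
\lambda_{n+1}^N \leq \lambda_n^D
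\label{e1}
\end{equation}
for all $n \in \Ni$.
Payne \cite{Pay}, Aviles \cite{Avi} and Levine--Weinberger \cite{LW} obtained this, and
larger shifts of the index, under curvature conditions on the boundary.
Friedlander \cite{Fri} removed these conditions, and Filonov \cite{Fil} and
Arendt--Mazzeo \cite{AM} showed that (\ref{e1}) is strict if $d \geq 2$.
The inequality was carried over to hyperbolic space by Mazzeo \cite{Maz}, to Heisenberg and
Carnot groups by Frank--Laptev \cite{FL} and Frank--Helffer--Laptev \cite{FHL}, and to the
Stokes operator by Denis--ter Elst \cite{DE}.
For larger shifts on simply connected domains in the plane and in some non-positively curved
surfaces, see Rohleder \cite{Roh} and Hua--M\"unch--Zhang \cite{HMZ}.

Friedlander's method needs, for $\lambda = \lambda_n^D$, a function $u \neq 0$ on $\Omega$ with
\begin{equation}
- \Delta u = \lambda \, u
\qquad \mbox{and} \qquad
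\int_\Omega |\nabla u|^2 \leq \lambda \int_\Omega |u|^2 .
\label{e2}
\end{equation}
In $\Ri^d$ a plane wave will do.
In other homogeneous settings one can average over (generalised) eigenfunctions of the
ambient space, but only if $\lambda$ lies in its spectrum.
Two basic cases in which this spectrum has gaps have remained open.

The first is the sphere $\Si^d$.
Here (\ref{e1}) can fail \cite{Maz}. Indeed, it fails for $n = 1$ on every geodesic ball
with radius in $(\frac{\pi}{2},\pi)$, see \cite{Cha}.
Ashbaugh--Levine \cite{AL} and Hsu--Wang \cite{HW} proved (\ref{e1}) for smooth mean convex
domains in $\Si^d$.
For arbitrary domains in a hemisphere the case $n = 1$ can be deduced from the isoperimetric
inequality of Ashbaugh--Benguria \cite{AB} and the Faber--Krahn inequality.
These results leave open whether (\ref{e1}) holds for all $n$ on all domains in a hemisphere.

The second is the Laplacian with a constant magnetic field in the plane.
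Frank--Laptev \cite{FL} proved the counting function version of (\ref{e1}) at the Landau levels.
Lotoreichik \cite{Lot} proved (\ref{e1}) for convex domains and asked whether convexity is needed.

In this paper we answer both questions.
Let $M$ be a compact normal homogeneous space, for example a sphere or any compact
symmetric space, and let $\lambda_1^M \leq \lambda_2^M \leq \ldots$ be the eigenvalues of its
Laplacian, repeated with multiplicity.
Our main result, Theorem~\ref{tmain}, states that
\begin{equation}
\lambda_{n+1}^N \leq \max(\lambda_n^D, \lambda_{n+1}^M)
\label{e3}
\end{equation}
for every non-empty open set $\Omega \subset M$ and all $n \in \Ni$.
It follows that (\ref{e1}) holds for all $n$ if $\Omega \subset \Si^d$ contains no pair of
antipodal points, and in particular if $\Omega$ lies in a hemisphere.
It also follows that (\ref{e1}) holds at the index $n$ for all open subsets of $M$ if and only if
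$\lambda_n^M = \lambda_{n+1}^M$.
On $\Si^2$ this means that $n$ is not a square.
In the magnetic case we prove the strict inequality $\lambda_{n+1}^N < \lambda_n^D$ for every
bounded open set in the plane, and likewise for non-degenerate constant fields in any even
dimension.
None of these results requires any regularity of the boundary.

We state our argument in the form language of Denis--ter Elst \cite{DE}, which builds on \cite{AM} and
\cite{AEKS}.
There a map $j$, the trace, defines both a family of Robin forms and a Dirichlet-to-Neumann
graph, and the lowest eigenvalue of this graph detects the additional Neumann eigenvalue.
Our construction is analogous, with a different $j$, namely the restriction to $M \setminus \Omega$.
The Robin parameter then corresponds to a potential $\mu$ on the complement, and the lowest
eigenvalue leads to a solution of
\[
- \Delta v = \lambda \, \one_\Omega \, v + \mu \, \one_{M \setminus \Omega} \, v
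\]
on all of $M$.
This function replaces the plane wave.
Its derivatives along Killing fields are competitors in the minimisation problem that
defines $v$, and the sum of the resulting inequalities is precisely the inequality in (\ref{e2}).
Derivatives of Dirichlet eigenfunctions were used as trial functions in
\cite{Pay}, \cite{Avi} and \cite{LW}.
Testing minimality with the derivatives of the minimiser, and summing over a family of vector
fields, are familiar devices in stability theory, see Casten--Holland \cite{CH},
Matano \cite{Mat} and Lawson--Simons \cite{LS}.

Section~\ref{S2} contains the abstract part of the argument, Theorem~\ref{tabs}.
In Section~\ref{S3} we prove (\ref{e3}) and its consequences. We also extend the theorem of
\cite{AL} and \cite{HW} to all open subsets of a mean convex domain.
The magnetic Laplacian is treated in Section~\ref{S4}.

\section{An abstract comparison theorem} \label{S2}

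All Hilbert spaces are complex and all forms are sesquilinear, continuous and symmetric.
We write $\gotc(u) = \gotc(u,u)$.
As in \cite{AEKS}, a form $\gotc$ on a Hilbert space $V$ is called {\bf compactly elliptic} if
there are $\delta > 0$ and a compact operator $T$ from $V$ into some Hilbert space such that
$\gotc(u) + \|T u\|^2 \geq \delta \, \|u\|_V^2$ for all $u \in V$.

Let $W$ be a Hilbert space which is continuously embedded in a Hilbert space $H$ and let
$\gota$ be a positive form on $W$.
The {\bf variational eigenvalues} of $\gota$ are
\[
\lambda_n
= \inf_{\substack{E \subset W \\ \dim E = n}} \;
  \max_{u \in E \setminus \{0\}} \frac{\gota(u)}{\|u\|_H^2} .
\]
If $\gota$ is closed and the embedding is compact, then these are the eigenvalues of the
associated operator, repeated with multiplicity.
The first lemma is essentially the argument of Filonov \cite{Fil}.

\begin{lemma} \label{lminmax}
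Let $\lambda \in \Ri$ and $\gotb(u,w) = \gota(u,w) - \lambda \, (u,w)_H$.
Let $F \subset W$ be a subspace of dimension $n$ such that $\gotb(\varphi) \leq 0$ for all
$\varphi \in F$.
Let $u \in W \setminus \{0\}$ with $\gotb(u,\varphi) = 0$ for all $\varphi \in F$.
\begin{enumerate}[\rm (a)]
\item \label{lminmax-a}
If $\gotb$ is negative definite on $F$ and $\gotb(u) \leq 0$, then $\lambda_{n+1} \leq \lambda$.
\item \label{lminmax-b}
If $\gotb(u) < 0$ and no $\varphi \in F \setminus \{0\}$ satisfies $\gotb(\varphi,w) = 0$ for all
$w \in W$, then $\lambda_{n+1} < \lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $u \in F$, then $\gotb(u) = 0$, which is impossible in both cases.
So $E = F + \Ci u$ has dimension $n+1$.
Moreover, $\gotb(\varphi + c \, u) = \gotb(\varphi) + |c|^2 \, \gotb(u) \leq 0$ for all
$\varphi \in F$ and $c \in \Ci$.
This proves~(\ref{lminmax-a}).

For (\ref{lminmax-b}) let $S$ be the bounded operator on $W$ with $\gotb(g,w) = (S g,w)_W$ and
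let $\varepsilon = \|S\|^{-1}$.
If $g \in E \setminus \{0\}$, then $\gotb(g) < 0$ or $g \in F$, and in the latter case $S g \neq 0$.
Hence
\[
\gotb(g - \varepsilon \, S g)
= \gotb(g) - 2 \varepsilon \, \|S g\|_W^2 + \varepsilon^2 \, \gotb(S g)
\leq \gotb(g) - \varepsilon \, \|S g\|_W^2
< 0 .
\]
So $(I - \varepsilon S) E$ has dimension $n+1$ and $\gotb$ is negative definite on it.
\end{proof}

The next theorem produces the function $u$.
In the applications $\gotb$ is the form on $\Omega$ shifted by $\lambda$, the form $\gote$ is the
energy on the complement of $\Omega$, the map $j$ is the restriction to the complement, and
$F$ is spanned by the first $n$ Dirichlet eigenfunctions.

\begin{thm} \label{tabs}
Let $V$ and $K$ be Hilbert spaces and $j \colon V \to K$ a continuous linear map.
Let $\gotb$ and $\gote$ be forms on $V$, with $\gote$ positive.
For all $\mu \in \Ri$ define
\[
\gotc_\mu(u,w) = \gotb(u,w) + \gote(u,w) - \mu \, (j(u),j(w))_K
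\]
and $N_\mu = \{ v \in V : \gotc_\mu(v,w) = 0 \mbox{ for all } w \in V \}$.
Let $F \subset V$ be a subspace of dimension $n$ such that $j(\varphi) = 0$ and
$\gote(\varphi) = 0$ for all $\varphi \in F$, and set
\[
Y = \{ u \in V : \gotb(u,\varphi) = 0 \mbox{ for all } \varphi \in F \} .
\]
Let $\mu_1 \in \Ri$ and suppose that
\begin{enumerate}[\rm (I)]
\item \label{tabs-1}
the form $\gotc_{\mu_1}$ is compactly elliptic and is negative definite on a subspace of
dimension $n+1$, and
\item \label{tabs-2}
for all $\mu < \mu_1$ there are $\kappa > 0$ and linear maps
$X_1,\ldots,X_m \colon N_\mu \to Y$ such that
\[
\sum_{k=1}^m \gotc_\mu(X_k v) = - \kappa \, \gotb(v)
\]
for all $v \in N_\mu$.
\end{enumerate}
Then at least one of the following is valid.
\begin{enumerate}[\rm (a)]
\item \label{tabs-a}
There exists a $u \in Y$ with $\gotb(u) < 0$.
\item \label{tabs-b}
There exists a $\mu \in [0,\mu_1)$ such that $N_\mu$ is a finite dimensional subspace of $Y$,
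$j(N_\mu) \neq \{0\}$, and
\[
\gotb(v) = 0 \qquad \mbox{and} \qquad X_k v \in N_\mu + F
\]
for all $v \in N_\mu$ and $k \in \{1,\ldots,m\}$.
\end{enumerate}
\end{thm}

In the terminology of \cite{AEKS} and \cite{DE}, the condition $j(N_\mu) \neq \{0\}$ says that
$\mu$ is an eigenvalue of the graph associated with $(\gotc_0,j)$.
This graph takes over the role of the Dirichlet-to-Neumann operator.

\begin{proof}
Suppose that $\gotb(u) \geq 0$ for all $u \in Y$.
We shall prove~(\ref{tabs-b}).
The Cauchy--Schwarz inequality for $\gote$ gives $\gote(\varphi,w) = 0$ for all $\varphi \in F$
and $w \in V$.
Therefore
\begin{equation}
\gotc_\mu(\varphi,w) = \gotb(\varphi,w)
\label{eF}
\end{equation}
for all $\mu \in \Ri$, $\varphi \in F$ and $w \in V$.
In particular $N_\mu \subset Y$.

The space $Y$ is closed and has codimension at most $n$.
So by (\ref{tabs-1}) there is a $u_1 \in Y$ with $\gotc_{\mu_1}(u_1) < 0$.
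Since $\gotc_0 = \gotb + \gote$ is positive on $Y$, one has $j(u_1) \neq 0$.
Define
\begin{equation}
\mu = \inf \{ \gotc_0(u) : u \in Y \mbox{ and } \|j(u)\|_K = 1 \} .
\label{emu}
\end{equation}
Then $0 \leq \mu < \mu_1$ and $\gotc_\mu(u) \geq 0$ for all $u \in Y$.
Let $Y_0 = \{ u \in Y : \gotc_\mu(u) = 0 \}$.
By the Cauchy--Schwarz inequality $\gotc_\mu(u,w) = 0$ for all $u \in Y_0$ and $w \in Y$.

\begin{lemma} \label{lattain}
The set $Y_0$ is a finite dimensional subspace and $j(Y_0) \neq \{0\}$.
\end{lemma}
\begin{proof}
Let $C$ be the positive operator on $Y$ with $\gotc_\mu(u,w) = (C u,w)_V$ for all $u,w \in Y$.
Then $Y_0 = \ker C$.
Since $\gotc_\mu \geq \gotc_{\mu_1}$, the form $\gotc_\mu$ is compactly elliptic.
Hence $C$ is a compact perturbation of an invertible operator, so it is Fredholm.
Consequently $\dim Y_0 < \infty$ and there is an $\varepsilon > 0$ such that
$\gotc_\mu(u') \geq \varepsilon \, \|u'\|_V^2$ for all $u' \in Y \ominus Y_0$.

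Suppose that $j(Y_0) = \{0\}$.
Let $u \in Y$ and write $u = u_0 + u'$ with $u_0 \in Y_0$ and $u' \in Y \ominus Y_0$.
Then
\[
\gotc_\mu(u)
= \gotc_\mu(u')
\geq \varepsilon \, \|j\|^{-2} \, \|j(u')\|_K^2
= \varepsilon \, \|j\|^{-2} \, \|j(u)\|_K^2 .
\]
This contradicts (\ref{emu}).
\end{proof}

\begin{lemma} \label{llagrange}
$N_\mu \subset Y_0 \subset N_\mu + F$.
\end{lemma}
\begin{proof}
The first inclusion holds because $N_\mu \subset Y$.
Let $u \in Y_0$ and let $\varphi_1,\ldots,\varphi_n$ be a basis of $F$.
The anti-linear functional $\gotc_\mu(u,\cdot)$ vanishes on $Y$, which is the intersection of
the kernels of the functionals $\gotb(\varphi_l,\cdot)$.
So it is a linear combination of these.
Hence there is a $\varphi \in F$ with $\gotc_\mu(u,w) = \gotb(\varphi,w)$ for all $w \in V$.
Then $u - \varphi \in N_\mu$ by (\ref{eF}).
\end{proof}

We return to the proof of the theorem.
By the two lemmas $N_\mu$ is finite dimensional and $j(N_\mu) = j(Y_0) \neq \{0\}$.
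Let $v \in N_\mu$.
Both $\gotc_\mu$ and $\gotb$ are positive on $Y$, and $v, X_1 v,\ldots,X_m v \in Y$.
So (\ref{tabs-2}) gives
\[
0 \leq \sum_{k=1}^m \gotc_\mu(X_k v) = - \kappa \, \gotb(v) \leq 0 .
\]
Hence $\gotb(v) = 0$ and $X_k v \in Y_0 \subset N_\mu + F$ for all $k$.
\end{proof}

\section{Spheres and normal homogeneous spaces} \label{S3}

Throughout this section $M$ is a connected {\bf compact normal homogeneous space} of dimension
$d \geq 2$.
This means that $M = G/G_0$, where $G$ is a compact Lie group with a bi-invariant metric and the
projection $G \to M$ is a Riemannian submersion.
Spheres, projective spaces, flat tori and all other compact symmetric spaces are of this form.

Let $X_1,\ldots,X_m$ be the Killing fields on $M$ generated by an orthonormal basis of the Lie
algebra $\mathfrak{g}$ of $G$.
On the unit sphere one can take the fields $x_k \, \partial_l - x_l \, \partial_k$ with $k < l$.
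Like all Killing fields, the $X_k$ are divergence free and commute with $\Delta$.
If $x \in M$, then the evaluation map $\mathfrak{g} \to T_x M$ is a right translation followed by
the differential of the submersion, so its adjoint is an isometry.
Therefore
\begin{equation}
\sum_{k=1}^m (X_k u) \, \overline{X_k w} = \nabla u \cdot \overline{\nabla w}
\qquad \mbox{and} \qquad
\sum_{k=1}^m X_k^2 = \Delta ,
\label{ekilling}
\end{equation}
where the second identity follows from the first by integration by parts.
We use the homogeneity of $M$ only through (\ref{ekilling}).

Let $\Omega \subset M$ be open and non-empty.
We denote by $\lambda_n^N$ and $\lambda_n^D$ the variational eigenvalues in $L_2(\Omega)$ of the
form $\int_\Omega \nabla u \cdot \overline{\nabla w}$ with domain $H^1(\Omega)$ and
$H^1_0(\Omega)$, respectively.
The $\lambda_n^D$ are always eigenvalues of the Dirichlet Laplacian.
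The $\lambda_n^N$ are the eigenvalues of the Neumann Laplacian whenever $H^1(\Omega)$ is compactly
embedded in $L_2(\Omega)$, for example if the boundary is Lipschitz.
We regard $H^1_0(\Omega)$ as a subspace of $H^1(M)$ by extension by zero.

\begin{thm} \label{tmain}
Let $M$ be a connected compact normal homogeneous space and let
$\lambda_1^M \leq \lambda_2^M \leq \ldots$ be the eigenvalues of $-\Delta$ on $M$, repeated with
multiplicity.
Let $\Omega \subset M$ be open and non-empty.
Then
\[
\lambda_{n+1}^N \leq \max(\lambda_n^D, \lambda_{n+1}^M)
\]
for all $n \in \Ni$.
\end{thm}
\begin{proof}
Let $n \in \Ni$ and $\lambda > \max(\lambda_n^D, \lambda_{n+1}^M)$.
It suffices to show that $\lambda_{n+1}^N \leq \lambda$.
Choose $V = H^1(M)$ and $K = L_2(M \setminus \Omega)$, let $j$ be the restriction map, and define
\begin{equation}
\gotb(u,w) = \int_\Omega \nabla u \cdot \overline{\nabla w} - \lambda \int_\Omega u \, \overline w
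\qquad \mbox{and} \qquad
\gote(u,w) = \int_{M \setminus \Omega} \nabla u \cdot \overline{\nabla w} .
\label{eb}
\end{equation}
We also write $\gotb$ for the form on $H^1(\Omega)$ given by the same formula.
Let $F$ be the span of the first $n$ Dirichlet eigenfunctions.
Then $j$ and $\gote$ vanish on $F$, and $\gotb$ is negative definite on $F$.
Note that
\begin{equation}
\gotc_\mu(u,w)
= \int_M \nabla u \cdot \overline{\nabla w} - \mu \int_M u \, \overline w
   - (\lambda - \mu) \int_\Omega u \, \overline w .
\label{ec}
\end{equation}
Fix $\mu_1 \in (\lambda_{n+1}^M,\lambda)$.
We check the two conditions of Theorem~\ref{tabs}.

`(\ref{tabs-1})'.
The form $\gotc_{\mu_1}$ is compactly elliptic since $H^1(M)$ is compactly embedded in $L_2(M)$.
By (\ref{ec}) it is negative definite on the span of the first $n+1$ eigenfunctions on $M$.

`(\ref{tabs-2})'.
Let $\mu < \mu_1$ and $v \in N_\mu$.
Then
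\begin{equation}
- \Delta v - \mu \, v = (\lambda - \mu) \, \one_\Omega \, v
\label{ev}
\end{equation}
on $M$.
So $v \in H^2(M)$ by elliptic regularity, and $X_k v \in V$ for all $k$.
The operator $X_k$ is skew-symmetric and commutes with $\Delta$.
Hence
\[
\int_M \nabla X_k v \cdot \overline{\nabla w} - \mu \int_M (X_k v) \, \overline w
= - \int_M (- \Delta v - \mu \, v) \, \overline{X_k w}
\]
for all $w \in V$.
(This identity holds for smooth functions and extends to $H^2(M) \times H^1(M)$ by density.)
Together with (\ref{ec}) and (\ref{ev}) it gives
\begin{equation}
\gotc_\mu(X_k v, w)
= - (\lambda - \mu) \int_\Omega \Big( v \, \overline{X_k w} + (X_k v) \, \overline w \Big)
\label{ekey}
\end{equation}
for all $w \in V$.

If $w \in C_c^\infty(\Omega)$, then the integrand in (\ref{ekey}) is $X_k(v \, \overline w)$ and
the integral vanishes.
So $\gotb(X_k v,w) = \gotc_\mu(X_k v,w) = 0$.
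By density $\gotb(X_k v,w) = 0$ for all $w \in H^1_0(\Omega)$, and therefore $X_k v \in Y$.
Next take $w = X_k v$ in (\ref{ekey}) and sum over $k$.
Since $\Delta v = - \lambda \, v$ on $\Omega$, it follows from (\ref{ekilling}) that
\[
\sum_{k=1}^m \gotc_\mu(X_k v)
= - (\lambda - \mu) \int_\Omega \Big( v \, \overline{\Delta v} + |\nabla v|^2 \Big)
= - (\lambda - \mu) \, \gotb(v) .
\]
So (\ref{tabs-2}) is valid with $\kappa = \lambda - \mu > 0$.

We claim that there is a $u \in Y$ with $u|_\Omega \neq 0$ and $\gotb(u) \leq 0$.
This is clear in Case~(\ref{tabs-a}) of Theorem~\ref{tabs}.
In Case~(\ref{tabs-b}) choose $u \in N_\mu \setminus \{0\}$.
Then $u \in Y$ and $\gotb(u) = 0$.
If $u|_\Omega = 0$, then $- \Delta u = \mu \, u$ on $M$ by (\ref{ev}).
But a non-zero eigenfunction on a connected manifold cannot vanish on a non-empty open set
\cite{Aro}.
This proves the claim.
Now Lemma~\ref{lminmax}(\ref{lminmax-a}), applied with $W = H^1(\Omega)$, gives
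$\lambda_{n+1}^N \leq \lambda$.
\end{proof}

The maximum in Theorem~\ref{tmain} equals $\lambda_n^D$ as soon as there is enough room outside
$\Omega$.
For a non-empty open set $U \subset M$ let $\lambda_1^D(U)$ be its first Dirichlet eigenvalue.

\begin{cor} \label{croom}
Let $\Omega, U \subset M$ be disjoint non-empty open sets and let $n \in \Ni$.
If $\lambda_1^D(U) \leq \lambda_n^D$, then $\lambda_{n+1}^N \leq \lambda_n^D$.
In particular, $\lambda_{n+1}^N \leq \lambda_n^D$ for all $n \in \Ni$ in each of the following cases.
\begin{enumerate}[\rm (a)]
\item \label{croom-a}
There is an isometry $\sigma$ of $M$ with $\sigma(\Omega) \cap \Omega = \emptyset$.
\item \label{croom-b}
The set $\Omega$ is contained in a nodal domain of a non-constant real eigenfunction on $M$.
\end{enumerate}
\end{cor}
\begin{proof}
The first $n$ Dirichlet eigenfunctions on $\Omega$ and a first Dirichlet eigenfunction on $U$
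span a subspace of $H^1(M)$ of dimension $n+1$ on which the Rayleigh quotient is at most
$\lambda_n^D$.
So $\lambda_{n+1}^M \leq \lambda_n^D$ and Theorem~\ref{tmain} applies.

In Case~(\ref{croom-a}) choose $U = \sigma(\Omega)$.
In Case~(\ref{croom-b}) let $U$ be another nodal domain of the same eigenfunction.
The first Dirichlet eigenvalue of every nodal domain is the eigenvalue of that eigenfunction.
So $\lambda_1^D(U) \leq \lambda_1^D$ by domain monotonicity.
\end{proof}

Taking for $\sigma$ the antipodal map settles the first question of the introduction.

\begin{thm} \label{themi}
Let $\Omega \subset \Si^d$ be a non-empty open set which contains no pair of antipodal points,
for example an open subset of a hemisphere.
Then
\[
\lambda_{n+1}^N \leq \lambda_n^D
\]
for all $n \in \Ni$.
\end{thm}

\begin{exam} \label{xhemi}
The inequality in Theorem~\ref{themi} need not be strict.
Let $\Omega = \{ x \in \Si^d : x_{d+1} > 0 \}$.
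The Neumann and Dirichlet eigenfunctions are the spherical harmonics which are even and odd in
$x_{d+1}$, respectively.
Let $l \in \Ni$ and $n = \binom{l+d-1}{d}$.
The even harmonics of degree at most $l-1$ span a space of dimension $n$, and so do the odd
harmonics of degree at most $l$.
Hence $\lambda_{n+1}^N = \lambda_n^D = l \, (l+d-1)$.
We do not attempt to classify the cases of equality.
\end{exam}

Theorem~\ref{tmain} also determines the indices at which (\ref{e1}) can fail.

\begin{cor} \label{cindex}
Let $n \in \Ni$.
Then the following are equivalent.
\begin{enumerate}[\rm (i)]
\item \label{cindex-1}
$\lambda_n^M = \lambda_{n+1}^M$.
\item \label{cindex-2}
$\lambda_{n+1}^N \leq \lambda_n^D$ for every non-empty open set $\Omega \subset M$.
\end{enumerate}
For $M = \Si^d$ these conditions hold if and only if $n$ is not of the form
$\binom{l+d}{d} + \binom{l+d-1}{d}$ with $l \in \{0,1,2,\ldots\}$.
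\end{cor}
\begin{proof}
`(\ref{cindex-1})$\Rightarrow$(\ref{cindex-2})'.
Since $H^1_0(\Omega) \subset H^1(M)$, one has $\lambda_n^D \geq \lambda_n^M = \lambda_{n+1}^M$.
Now use Theorem~\ref{tmain}.

`(\ref{cindex-2})$\Rightarrow$(\ref{cindex-1})'.
Let $\Omega$ be the complement of a point.
Since $d \geq 2$, the point has capacity zero and $H^1_0(\Omega) = H^1(\Omega) = H^1(M)$.
So $\lambda_{n+1}^M = \lambda_{n+1}^N \leq \lambda_n^D = \lambda_n^M$.

Finally, $\binom{l+d}{d} + \binom{l+d-1}{d}$ is the dimension of the space spanned by the
spherical harmonics of degree at most $l$.
\end{proof}

\begin{remark}
If $\lambda_n^M < \lambda_{n+1}^M$, then there are smooth counterexamples too.
Indeed, the Dirichlet and the Neumann eigenvalues of the complement of a closed geodesic ball
converge to the eigenvalues of $M$ as the radius tends to zero, see \cite{CF} and \cite{Ann}.
On the other hand, if $\Omega$ is not dense in $M$, then Corollary~\ref{croom} with
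$U = M \setminus \overline \Omega$ shows that (\ref{e1}) fails for at most finitely many~$n$.
\end{remark}

We close the section with a variant in which $\mu = 0$ and $M$ is replaced by a mean convex
domain.
It contains the inequality (\ref{e1}) of \cite{AL} and \cite{HW}, which is the case
$M = \Si^d$ and $\Omega = D$.
It also gives a second proof of Theorem~\ref{themi} for subsets of a hemisphere.

\begin{thm} \label{tmean}
Let $D \subset M$ be a connected open set with non-empty smooth boundary and outward unit
normal $\nu$.
Suppose that the mean curvature $h = \mathop{\rm div}_{\partial D} \nu$ is non-negative.
Let $\Omega \subset D$ be open and non-empty.
Then $\lambda_{n+1}^N \leq \lambda_n^D$ for all $n \in \Ni$.
\end{thm}
\begin{proof}
Let $n \in \Ni$ and $\lambda > \lambda_n^D$, and define $\gotb$ on $H^1(\Omega)$ as in (\ref{eb}).
Set $Z = (H^2(D) \cap H^1_0(D)) \oplus \Ci \one_D$.
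Let $v \in Z$ be real and smooth up to the boundary.
Apply $\frac{1}{2} \Delta$ to the identity $\sum_k (X_k v)^2 = |\nabla v|^2$ and use
(\ref{ekilling}) and Bochner's formula.
This gives $\sum_k |\nabla X_k v|^2 = |\nabla^2 v|^2 + \Ric(\nabla v,\nabla v)$.
Since $v$ is constant on $\partial D$, Reilly's formula \cite{Rei} reads
\[
\int_D \Big( |\Delta v|^2 - |\nabla^2 v|^2 - \Ric(\nabla v,\nabla v) \Big)
= \int_{\partial D} h \, |\partial_\nu v|^2 .
\]
Hence
\begin{equation}
\sum_{k=1}^m \int_D |\nabla X_k v|^2 \leq \int_D |\Delta v|^2 .
\label{ereilly}
\end{equation}
By density, and by taking real and imaginary parts, (\ref{ereilly}) is valid for all $v \in Z$.

The operator $- \Delta - \lambda \, \one_\Omega$ from $H^2(D) \cap H^1_0(D)$ into $L_2(D)$ is
Fredholm of index zero.
So on $Z$ it has index one, and there is a $v \in Z \setminus \{0\}$ with
$- \Delta v = \lambda \, \one_\Omega \, v$.
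Then $v|_\Omega \neq 0$, for otherwise $v$ is a harmonic function on $D$ which vanishes on a
non-empty open set.
By (\ref{ekilling}) and (\ref{ereilly}),
\[
\lambda \, \gotb(v) + \sum_{k=1}^m \gotb(X_k v)
= \sum_{k=1}^m \int_\Omega |\nabla X_k v|^2 - \lambda^2 \int_\Omega |v|^2
\leq 0 .
\]
So $\gotb(v) \leq 0$, or $\gotb(X_k v) < 0$ for some $k$.
In both cases we obtain a non-zero $u \in H^1(\Omega)$ with $\gotb(u) \leq 0$ and
$- \Delta u = \lambda \, u$ on $\Omega$.
The equation implies that $\gotb(u,\varphi) = 0$ for all $\varphi \in H^1_0(\Omega)$.
Therefore $\lambda_{n+1}^N \leq \lambda$ by Lemma~\ref{lminmax}(\ref{lminmax-a}).
\end{proof}

\section{The magnetic Laplacian} \label{S4}

Let $d \geq 2$ be even and let $B = (B_{kl})$ be an invertible real antisymmetric
$d \times d$ matrix.
For $d = 2$ this is just a non-zero constant magnetic field in the plane.
For all $k \in \{1,\ldots,d\}$ define
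\[
D_k = \partial_k + \tfrac{i}{2} \, (B x)_k
\qquad \mbox{and} \qquad
X_k = \partial_k - \tfrac{i}{2} \, (B x)_k .
\]
The $X_k$ generate the magnetic translations.
All these operators are skew-symmetric on $C_c^\infty(\Ri^d)$, and
\begin{equation}
[X_k,D_l] = 0
\qquad \mbox{and} \qquad
[X_k,X_l] = i \, B_{kl}
\label{ecomm}
\end{equation}
for all $k$ and $l$.
Write $D u = (D_1 u,\ldots,D_d u)$ and let
\[
V = \{ u \in L_2(\Ri^d) : D u \in L_2(\Ri^d,\Ci^d) \}
\qquad \mbox{and} \qquad
\gotq(u,w) = \int_{\Ri^d} D u \cdot \overline{D w} ,
\]
with $\|u\|_V^2 = \gotq(u) + \|u\|_2^2$.
The operator associated with $\gotq$ is the Landau operator $L = - \sum_k D_k^2$.
We use two standard facts.
First, $\Lambda = \min \sigma(L)$ is an eigenvalue of infinite multiplicity, the lowest Landau level.
Secondly, the eigenfunctions of $L$ are real analytic, because $L$ is elliptic with polynomial
coefficients.
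So an eigenfunction cannot vanish on a non-empty open set.

For a bounded non-empty open set $\Omega \subset \Ri^d$ let $\lambda_n^N$ and $\lambda_n^D$ now be
the variational eigenvalues of the form $\int_\Omega D u \cdot \overline{D w}$ with domain
$H^1(\Omega)$ and $H^1_0(\Omega)$, respectively.
If the boundary is Lipschitz, then these are the eigenvalues of the magnetic Neumann and
Dirichlet Laplacians.

Since the $X_k$ have unbounded coefficients, we need a decay estimate.
It follows by the method of Agmon \cite{Agm}.

\begin{lemma} \label{ldecay}
Let $\mu < \Lambda$ and $v \in D(L)$.
Suppose that $f = L v - \mu \, v$ has compact support.
Then $p \, v \in H^2(\Ri^d)$ for every polynomial $p$.
\end{lemma}
\begin{proof}
Fix $\varepsilon > 0$ with $\mu + \varepsilon^2 < \Lambda$.
For $R > 0$ set $g(x) = \varepsilon \min(|x|,R)$.
Then $e^{2g} v \in V$ and
$\RRe \gotq(v,e^{2g} v) = \gotq(e^g v) - \| \, |\nabla g| \, e^g v\|_2^2$.
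Hence
\[
\gotq(e^g v) - (\mu + \varepsilon^2) \, \|e^g v\|_2^2
\leq \RRe (f, e^{2g} v)
\leq \int_{\Ri^d} e^{2 \varepsilon |x|} \, |f| \, |v|
< \infty .
\]
The left hand side dominates a fixed positive multiple of $\|e^g v\|_V^2$.
Letting $R \to \infty$ shows that $e^{\varepsilon |x|} \, v$ and $e^{\varepsilon |x|} \, |D v|$ are
square integrable.
So $p \, v$ and $p \, \partial_k v$ belong to $L_2(\Ri^d)$ for every polynomial $p$ and all $k$.
The operator $L + \Delta$ has order one and polynomial coefficients.
Therefore also $\Delta(p \, v) \in L_2(\Ri^d)$, and the lemma follows.
\end{proof}

\begin{thm} \label{tmag}
Let $B$ be an invertible real antisymmetric $d \times d$ matrix and let $\Omega \subset \Ri^d$ be
bounded, open and non-empty.
Then the magnetic Neumann and Dirichlet eigenvalues satisfy
\[
\lambda_{n+1}^N < \lambda_n^D
\]
for all $n \in \Ni$.
\end{thm}
\begin{proof}
Let $n \in \Ni$ and $\lambda = \lambda_n^D$.
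Then $\lambda > \Lambda$.
Otherwise a first Dirichlet eigenfunction, extended by zero, would minimise the Rayleigh
quotient of $\gotq$ and would be an eigenfunction of $L$ with compact support.
Let $j \colon V \to K = L_2(\Ri^d \setminus \Omega)$ be the restriction map and define
\[
\gotb(u,w) = \int_\Omega D u \cdot \overline{D w} - \lambda \int_\Omega u \, \overline w
\qquad \mbox{and} \qquad
\gote(u,w) = \int_{\Ri^d \setminus \Omega} D u \cdot \overline{D w} .
\]
Let $F$ be the span of the first $n$ Dirichlet eigenfunctions, extended by zero.
Then $j$ and $\gote$ vanish on $F$, and $\gotb \leq 0$ on $F$.
Moreover,
\[
\gotc_\mu(u,w) = \gotq(u,w) - \mu \, (u,w) - (\lambda - \mu) \int_\Omega u \, \overline w .
\]
Again we check the conditions of Theorem~\ref{tabs}.

`(\ref{tabs-1})'.
Let $E \subset \ker(L - \Lambda I)$ be a subspace of dimension $n+1$.
Then $\gotc_\Lambda(u) = - (\lambda - \Lambda) \int_\Omega |u|^2 < 0$ for all
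$u \in E \setminus \{0\}$.
By continuity there is a $\mu_1 < \Lambda$ such that $\gotc_{\mu_1}$ is negative definite on $E$.
Since $\mu_1 < \Lambda$, there is a $\delta > 0$ such that
\[
\gotc_{\mu_1}(u) + (\lambda - \mu_1) \int_\Omega |u|^2
= \gotq(u) - \mu_1 \, \|u\|_2^2
\geq \delta \, \|u\|_V^2
\]
for all $u \in V$.
The restriction $V \to L_2(\Omega)$ is compact by Rellich's theorem on a ball containing $\Omega$.
So $\gotc_{\mu_1}$ is compactly elliptic.

`(\ref{tabs-2})'.
Let $\mu < \mu_1$ and $v \in N_\mu$.
Then $v \in D(L)$ and $L v - \mu \, v = (\lambda - \mu) \, \one_\Omega \, v$.
By Lemma~\ref{ldecay} one has $X_k v \in V$ and $X_k^2 v \in L_2(\Ri^d)$, and $v$ can be
approximated by test functions simultaneously in the seminorms $u \mapsto \|p \, u\|_{H^2}$, where
$p$ is a polynomial.
For test functions (\ref{ecomm}) gives
\[
\gotq(X_k v,w) - \mu \, (X_k v,w) = - (L v - \mu \, v, X_k w) .
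\]
By approximation this identity holds for our $v$, both for $w \in C_c^\infty(\Omega)$ and for
$w = X_k v$.
So (\ref{ekey}) is valid for these $w$.

If $w \in C_c^\infty(\Omega)$, then the integrand in (\ref{ekey}) is $\partial_k(v \, \overline w)$.
As before it follows that $X_k v \in Y$.
On $\Omega$ the function $v$ is smooth and $L v = \lambda \, v$.
One has
$\partial_k |v|^2 = 2 \RRe (\overline v \, X_k v) = 2 \RRe (\overline v \, D_k v)$.
Differentiating once more and summing gives
\[
\sum_{k=1}^d \Big( \RRe (v \, \overline{X_k^2 v}) + |X_k v|^2 \Big)
= \tfrac{1}{2} \, \Delta |v|^2
= |D v|^2 - \lambda \, |v|^2
\]
on $\Omega$.
Taking $w = X_k v$ and real parts in (\ref{ekey}), we conclude that
$\sum_k \gotc_\mu(X_k v) = - (\lambda - \mu) \, \gotb(v)$.
This proves (\ref{tabs-2}).

We next exclude Case~(\ref{tabs-b}) of Theorem~\ref{tabs}.
Suppose that it occurs.
Then $K_0 = j(N_\mu) = j(N_\mu + F)$ is finite dimensional and non-zero.
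The gradient of a Sobolev function vanishes almost everywhere on its zero set.
So if $w \in H^1_{\rm loc}(\Ri^d)$ vanishes almost everywhere outside $\Omega$, then so does $X_k w$.
Hence $T_k \, j(v) = j(X_k v)$, with $v \in N_\mu$, defines a linear map $T_k \colon K_0 \to K_0$.
Let $v \in N_\mu$ and write $X_l v = v' + \varphi$ with $v' \in N_\mu$ and $\varphi \in F$.
Then
\[
j(X_k X_l v) = j(X_k v') = T_k \, j(v') = T_k \, T_l \, j(v) .
\]
Therefore $[T_k,T_l] = i \, B_{kl} \, I$ on $K_0$ by (\ref{ecomm}).
Taking the trace gives $B_{kl} = 0$ for all $k$ and $l$, which is a contradiction.

So there is a $u \in Y$ with $\gotb(u) < 0$.
If $\varphi \in F$ and $\gotb(\varphi,w) = 0$ for all $w \in H^1(\Omega)$, then
$\gotq(\varphi,w) = \lambda \, (\varphi,w)$ for all $w \in V$.
Then $L \varphi = \lambda \, \varphi$ on $\Ri^d$, and $\varphi = 0$ since it has compact support.
Now Lemma~\ref{lminmax}(\ref{lminmax-b}), applied with $W = H^1(\Omega)$, gives
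$\lambda_{n+1}^N < \lambda$.
\end{proof}

\begin{remark}
If $B \neq 0$ is not invertible, then $\lambda_{n+1}^N < \lambda_n^D$ is due to Frank--Laptev
\cite[Section~3]{FL}, and if $B = 0$ it is due to Filonov \cite{Fil}.
Together with Theorem~\ref{tmag} this shows that on bounded Lipschitz domains the strict
Friedlander inequality holds for every constant magnetic field in every dimension $d \geq 2$.
\end{remark}

\begin{thebibliography}{AEKS}
\small

\bibitem[Agm]{Agm}
Agmon, S., {\em Lectures on exponential decay of solutions of second-order elliptic equations}.
Princeton University Press, 1982.

\bibitem[Ann]{Ann}
Ann\'e, C., Spectre du laplacien et \'ecrasement d'anses.
{\em Ann.\ Sci.\ \'Ecole Norm.\ Sup.} {\bf 20} (1987), 271--280.

\bibitem[AEKS]{AEKS}
Arendt, W., ter Elst, A.F.M., Kennedy, J.B. and Sauter, M.,
The Dirichlet-to-Neumann operator via hidden compactness.
{\em J. Funct.\ Anal.} {\bf 266} (2014), 1757--1786.

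\bibitem[AM]{AM}
Arendt, W. and Mazzeo, R.,
Friedlander's eigenvalue inequalities and the Dirichlet-to-Neumann semigroup.
{\em Commun.\ Pure Appl.\ Anal.} {\bf 11} (2012), 2201--2212.

\bibitem[Aro]{Aro}
Aronszajn, N., A unique continuation theorem for solutions of elliptic partial differential
equations or inequalities of second order.
{\em J. Math.\ Pures Appl.} {\bf 36} (1957), 235--249.

\bibitem[AB]{AB}
Ashbaugh, M.S. and Benguria, R.D.,
Sharp upper bound to the first nonzero Neumann eigenvalue for bounded domains in spaces of
constant curvature.
{\em J. London Math.\ Soc.} {\bf 52} (1995), 402--416.

\bibitem[AL]{AL}
Ashbaugh, M.S. and Levine, H.A.,
Inequalities for the Dirichlet and Neumann eigenvalues of the Laplacian for domains on spheres.
{\em Journ\'ees \'Equations aux D\'eriv\'ees Partielles} (1997), no.~1, 1--15.

\bibitem[Avi]{Avi}
Aviles, P., Symmetry theorems related to Pompeiu's problem.
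{\em Amer.\ J. Math.} {\bf 108} (1986), 1023--1036.

\bibitem[CH]{CH}
Casten, R.G. and Holland, C.J.,
Instability results for reaction diffusion equations with Neumann boundary conditions.
{\em J. Differential Equations} {\bf 27} (1978), 266--273.

\bibitem[Cha]{Cha}
Chavel, I., {\em Eigenvalues in Riemannian geometry}. Academic Press, 1984.

\bibitem[CF]{CF}
Chavel, I. and Feldman, E.A., Spectra of domains in compact manifolds.
{\em J. Funct.\ Anal.} {\bf 30} (1978), 198--222.

\bibitem[DE]{DE}
Denis, C. and ter Elst, A.F.M., A Friedlander type estimate for Stokes operators.
arXiv preprint, March 2022.

\bibitem[Fil]{Fil}
Filonov, N., On an inequality between Dirichlet and Neumann eigenvalues for the Laplace operator.
{\em St.\ Petersburg Math.\ J.} {\bf 16} (2005), 413--416.

\bibitem[FHL]{FHL}
Frank, R.L., Helffer, B. and Laptev, A.,
Inequalities between Dirichlet and Neumann eigenvalues on Carnot groups.
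arXiv:2411.11168.

\bibitem[FL]{FL}
Frank, R.L. and Laptev, A.,
Inequalities between Dirichlet and Neumann eigenvalues on the Heisenberg group.
{\em Int.\ Math.\ Res.\ Not.} (2010), 2889--2902. arXiv:0906.1402.

\bibitem[Fri]{Fri}
Friedlander, L., Some inequalities between Dirichlet and Neumann eigenvalues.
{\em Arch.\ Rational Mech.\ Anal.} {\bf 116} (1991), 153--160.

\bibitem[HW]{HW}
Hsu, Y.-J. and Wang, T.-H.,
Inequalities between Dirichlet and Neumann eigenvalues for domains in spheres.
{\em Taiwanese J. Math.} {\bf 5} (2001), 755--766.

\bibitem[HMZ]{HMZ}
Hua, B., M\"unch, F. and Zhang, H.,
Inequalities between Dirichlet and Neumann eigenvalues on surfaces.
arXiv:2412.19480.

\bibitem[LS]{LS}
Lawson, H.B. and Simons, J.,
On stable currents and their application to global problems in real and complex geometry.
{\em Ann.\ of Math.} {\bf 98} (1973), 427--450.

\bibitem[LW]{LW}
Levine, H.A. and Weinberger, H.F., Inequalities between Dirichlet and Neumann eigenvalues.
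{\em Arch.\ Rational Mech.\ Anal.} {\bf 94} (1986), 193--208.

\bibitem[Lot]{Lot}
Lotoreichik, V.,
Inequalities between Dirichlet and Neumann eigenvalues of the magnetic Laplacian.
arXiv:2405.12077.

\bibitem[Mat]{Mat}
Matano, H., Asymptotic behavior and stability of solutions of semilinear diffusion equations.
{\em Publ.\ Res.\ Inst.\ Math.\ Sci.} {\bf 15} (1979), 401--454.

\bibitem[Maz]{Maz}
Mazzeo, R., Remarks on a paper of Friedlander concerning inequalities between Neumann and
Dirichlet eigenvalues.
{\em Internat.\ Math.\ Res.\ Notices} (1991), no.~4, 41--48.

\bibitem[Pay]{Pay}
Payne, L.E., Inequalities for eigenvalues of membranes and plates.
{\em J. Rational Mech.\ Anal.} {\bf 4} (1955), 517--529.

\bibitem[Rei]{Rei}
Reilly, R.C., Applications of the Hessian operator in a Riemannian manifold.
{\em Indiana Univ.\ Math.\ J.} {\bf 26} (1977), 459--472.

\bibitem[Roh]{Roh}
Rohleder, J.,
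Inequalities between Neumann and Dirichlet Laplacian eigenvalues on planar domains.
arXiv:2306.12922.

\end{thebibliography}

\end{document}
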